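# A short proof that the sutured monopole contact class is independent of the closure

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baldwin and Sivek proved that the canonical isomorphism between two contact closures of a sutured contact manifold preserves the monopole contact class, provided the genera are equal or both sufficiently large. We give a short proof for all genera. It uses neither partial open books nor contact handle maps.

## 1. Introduction

Let $(M,\Gamma)$ be a balanced sutured manifold, and let $\xi$ be a contact structure for which $\partial M$ is convex with dividing set $\Gamma$. A marked contact closure $Y$ has a contact class $\psi(Y)$ in the sutured monopole homology of $(-M,-\Gamma)$. Coefficients are in the Novikov ring $\mathcal R$ over $\mathbb Z$, and $\doteq$ means equality up to a unit. Let $\Psi_{Y,Y'}$ be the canonical isomorphism of [BS15] between the groups defined by two closures.

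**Theorem.** *For any two marked contact closures $Y,Y'$ of $(M,\Gamma,\xi)$, of any genera,*
$$\Psi_{Y,Y'}\,\psi(Y)\doteq\psi(Y').$$

**Previous results.** Baldwin and Sivek [BS16, Theorems 1.1 and 1.2] proved this when the genera are equal, and when both exceed a bound given by a partial open book for $\xi$. To change the genus, they construct maps for contact 1- and 2-handles and show that these preserve contact classes. They then use the existence half of the relative Giroux correspondence, and weak fillings due to Niederkrüger and Wendl. Li [Li] proved a related excision theorem for disjoint unions, also for large genus. I know of no other proof, and of none covering all genera.

**What is new.** The genus restriction is removed, and the handle maps and the Giroux correspondence are replaced by one explicit local construction. A Weinstein 2-handle $D^2\times D^2$ has a genus one analogue, in which the first factor is a punctured torus. Attaching these two handles to the same manifold gives contact closures of genera $g$ and $g+1$. Both contact classes therefore map to the same class. Excision moves the two handles into a model built from $T^3$, where they are easy to compare.

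The equal genus case follows the outline of [BS16] and is proved in full in Section 3. Its hardest step, independence of the arc configuration, reduces to removing a Darboux ball.

## 2. Definitions and standard tools

### Convex surfaces

Put $I=[-1,1]$. Two contact structures are *equivalent* if they are joined by a path of contact structures with convex boundary. On a closed manifold this means isotopic. We use Legendrian realization, edge rounding, and three standard facts [Gi, Ho, Et].

**(C1)** A $z$-invariant contact structure on $S\times\mathbb R$ or $S\times S^1$ has the form $\ker(u\,dz+\beta)$, with $u\,d\beta+\beta\wedge du>0$. Its dividing set is $\{u=0\}$ and its negative region is $\{u<0\}$. Two such structures with the same negative region can be rescaled to have the same $u$, and linear interpolation of $\beta$ then joins them. Along a convex boundary, such a path is realized by an equivalence. Hence gluing along convex surfaces, closed or with Legendrian boundary, depends up to equivalence only on their dividing sets and not on their characteristic foliations.

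**(C2)** If $D$ is a convex disc with one dividing arc, the invariant $D\times I$ is a Darboux ball. Gluing a Darboux ball to a convex boundary along a disc with one dividing arc gives an equivalent contact manifold, under a diffeomorphism that is the identity away from the disc.

**(C3)** A nonseparating curve on a convex surface that misses the dividing set can be made Legendrian, with contact framing equal to the surface framing. Contact $(\pm1)$-surgery on it amounts to cutting along the surface and regluing by a Dehn twist of the opposite sign.

### Contact closures

We recall the definition from [BS16]. Let $F$ be a connected surface of positive genus with one boundary circle for each suture. An *arc configuration* $\mathcal A$ consists of a nonseparating curve $c\subset F$ and disjoint arcs from $c$ to $\partial F$, at least one to each boundary circle. Give $F\times I$ an invariant contact structure with collared Legendrian boundary whose negative region is a neighbourhood of $\mathcal A$. This region is an annulus with one *finger* for each arc.

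If $k$ arcs end on a boundary circle, the vertical annulus over it has $2k$ vertical dividing arcs. Deform $\xi$ near the corresponding suture so that the dividing curve *zigzags*: it crosses an annulus $2k$ times, and consecutive crossings are joined alternately above and below the annulus. Glue these annuli and round corners, so that the turns of the zigzag cap off the fingers. This gives a *contact preclosure* $M'=M\cup F\times I$. On each of its two boundary components, the dividing set bounds an annulus around $c\times\{\pm1\}$.

A *marked contact closure* is $Y=M'\cup R\times I$. Here $R$ is a closed surface of genus $g\ge2$, called the genus of $Y$. The structure on $R\times I$ is equivalent to an invariant one with negative region an annulus $A$, and the two gluing maps take $A$ to the annuli around $c\times\{\pm1\}$. The marking is an oriented curve $\eta\subset R=R\times\{0\}$ crossing $A$ once.

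The two gluing maps are required to induce the same orientation on $c$ from the core of $A$. This convention is implicit in [BS16, §4.1], where changes of gluing are factored into Dehn twists missing $\partial A$. It should not be dropped. With the opposite gluing, a closure of the Darboux ball has fully separating planar torsion, with pages $A$ and $R\setminus A$, so its twisted ECH contact class vanishes [LVW, §1.5]. This observation is not used below.

### Floer homology

Let $X$ be a closed 3-manifold with an oriented curve $\eta$ and a closed connected oriented surface $S$ of genus at least two. Write
$$H(X|S)=\bigoplus_{\langle c_1(\mathfrak s),[S]\rangle=\chi(S)}\widecheck{HM}_\bullet(-X,\mathfrak s;\Gamma_{-\eta}).$$
The Chern class of a contact structure evaluates on a convex surface as $\chi(S_+)-\chi(S_-)$. So the class $\psi(Y)$ of a contact closure lies in $H(Y|R)$, which is the sutured group.

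We use the following results about closed manifolds.

**(F1)** An exact symplectic cobordism from $X_-$ to $X_+$, which is a product near $\eta$, induces a map sending $\psi(X_+)$ to $\psi(X_-)$ up to a unit [HT]. This is stated mod 2 in [HT]. We use the same extension to $\mathcal R$ that is used in [BS16, §2.3].

**(F2)** If $X$ has a weak filling whose symplectic class on $X$ is Poincaré dual to $\eta$, then $\psi(X)$ is primitive: the linear functional defined by the filling takes it to a unit [KM97, KMOS].

**(F3)** If $\mathfrak s$ supports nonzero Floer homology, then $|\langle c_1(\mathfrak s),[S]\rangle|\le-\chi(S)$ for every connected surface $S$ of positive genus. If $X$ fibres over the circle with fibre $S$ of genus at least two, then $H(X|S)\cong\mathcal R$ [KM10, §2.4 and Lemma 4.7].

**(F4)** Suppose that $(X,S,\eta)$, with $\eta\subset S$, contains a torus meeting $S$ in one circle and $\eta$ in one point, and likewise for $(X',S',\eta')$. Cut along the tori and reglue crosswise, matching these data, to form the *splice* $X*X'$. The excision cobordism attaches $T^2\times(\text{1-handle})$ along the tori. It induces an injection
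$$E:H(X|S)\otimes H(X'|S')\longrightarrow H(X*X'\,|\,S*S'),$$
which is an isomorphism if one factor is free. This is [KM10, Theorem 3.2] together with the Künneth theorem over the principal ideal domain $\mathcal R$.

The canonical maps $\Psi$ are transitive up to units. By their definition [BS15, §5], they are as follows in three basic cases.

**(N1)** Suppose a diffeomorphism of closures is the identity on $M$ away from $\Gamma$, is a product on $R\times I$, and matches the markings. Then it induces $\Psi$.

**(N2)** Suppose $Y'$ is obtained by $(+1)$-surgery on a nonseparating curve in $R\times\{t\}$, $t\ne0$, so that one gluing map changes by a Dehn twist. Then $\Psi_{Y,Y'}$ is the 2-handle cobordism map.

**(N3)** Suppose $Z$ is a genus two surface bundle over the circle, and $Y*Z$ is formed along vertical tori, swept out by circles in $F$ and in the fibre. Then $\Psi_{Y,Y*Z}\doteq E(\,\cdot\otimes1)$, where $1$ generates the group of $Z$ in (F3).

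Excision cobordisms along disjoint tori commute. Hence (N3) also holds when $Z$ is itself a splice of two genus two bundles along tori parallel to the given one.

## 3. Closures of equal genus

**Lemma 1.** *Take two contact preclosures whose surfaces $F$ have the same genus, and orient $c$ in each. They are equivalent under a diffeomorphism that is the identity on $M$ away from $\Gamma$ and matches the oriented curves $c\times\{\pm1\}$.*

*Proof.* **Only the diffeomorphism type of $(F,\mathcal A)$ matters,** where the boundary circles are labelled by the sutures. Any two attaching maps, together with their zigzags, differ by an isotopy of $M$ supported near $\Gamma$. After applying it, we have two deformations of $\xi$ with the same dividing set. They are joined by a path whose dividing sets stay near $\Gamma$. The core circles of an annulus form a contractible space, so we may keep the dividing set constant along this path. Now (C1) applies.

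**Adding an arc changes nothing.** Let $\mathcal A'$ be $\mathcal A$ with one more arc, ending on a boundary circle that already meets $k\ge1$ arcs. Draw the negative region of $\mathcal A$ as that of $\mathcal A'$, with the new finger stopping just short of $\partial F$. Write $F=C\cup F'$, where $C$ is a collar of that circle with Legendrian boundary, containing the tip of the new finger. Then $F'$ carries the dividing set of $\mathcal A'$, and the preclosure for $\mathcal A$ is
$$M_1\cup F'\times I,\qquad M_1=M\cup C\times I.$$

Let $b\subset C$ be an arc in the positive region, parallel to the tip, cutting off a half-disc $D$ that contains it. By edge rounding, the boundary of the disc $b\times I$ meets the dividing set of $M_1$ twice, once on each vertical side. By (C2), we may remove the Darboux ball $D\times I$ that this disc cuts off. The annulus $C\setminus D$ has only spanning dividing arcs, so attaching $(C\setminus D)\times I$ merely thickens the boundary collar of $M$. Thus $M_1$ is equivalent to $M$, by a diffeomorphism that is the identity away from $\Gamma$.

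The dividing curve of $M_1$ crosses the new vertical annulus $2k+2$ times. Above and below the annulus, it turns around the $k$ old fingers and the new tip, so it is a zigzag. Hence $M_1\cup F'\times I$ is also a preclosure for $\mathcal A'$.

**All configurations are related.** Delete arcs until one ends on each boundary circle. Then $F\setminus\mathcal A$ is connected. We can therefore add an arc from any boundary circle to any new point on the left of $c$, and delete the old arc on that circle. Repeating this, we make all arcs arrive on the left of $c$ in a prescribed cyclic order. Cutting along such a configuration leaves a connected surface of genus $g(F)-1$ with two boundary circles, carrying a prescribed pattern of identifications. So the configuration is unique up to diffeomorphism. ∎

**Proposition 2.** *The Theorem holds when $Y$ and $Y'$ have the same genus.*

*Proof.* Use the markings to orient the cores of the annuli $A$, and hence the curves $c$. Identify the preclosures by Lemma 1, and identify the triples $(R,A,\eta)$ by the classification of surfaces. By (N1) and (C1), we may assume that the closures differ only in their two gluing maps.

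Each difference preserves $A$ and the orientation of its core. It is therefore isotopic, preserving $A$, to a map supported in $R\setminus A$. This surface has positive genus, so the map is a product of Dehn twists about curves in $R\setminus A$ that do not separate $R$.

By (C3), $Y$ and $Y'$ are joined by a chain of contact closures in which consecutive terms differ by a contact $(+1)$-surgery, in one direction or the other. The cobordism of such a surgery, turned around, is a Weinstein 2-handle. By (N2) and (F1), each canonical map in the chain preserves $\psi$ up to a unit. ∎

## 4. A handle of genus one

An oriented Legendrian knot has a standard neighbourhood
$$U=\big(D\times S^1,\ \ker(u\,dz+dp)\big),$$
where $D$ is a small disc about the origin of the $(p,u)$-plane and $z\in\mathbb R/2\pi\mathbb Z$.

**Lemma 3.** *There are contact manifolds $U_-$, $U_0=U$ and $U_1$, identical near their boundaries, with the following properties.*

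1. *For $k=0,1$ there is an exact symplectic cobordism $W_k$ from $U_-$ to $U_k$, which is a product near the boundary.*
2. *$U_1$ has a contact vector field, equal to $\partial_z$ near the boundary, with a global cross-section $S$ whose return time is at least $2\pi$. The convex surface $S$ is obtained from $D\times\{0\}$ by connected sum with a torus in the positive region.*

*Proof.* **The bottom.** Let $U_-$ be the circle bundle over $D$ that agrees with $U$ near the boundary and has relative Euler number $e=\pm1$. The sign is fixed below. Give it the form $u\Theta+dp$, where $\Theta$ is a connection equal to $dz$ near the boundary. The contact condition is
$$dp\wedge du+u^2\,d\Theta>0.$$
It holds if the curvature $d\Theta$ is supported in $|u|<\varepsilon$ and has size $O(1/\varepsilon)$, with $\varepsilon$ small.

**The handle.** Let $\Sigma_k$ be a once-punctured surface of genus $k$, with a complete Liouville form $\lambda$ equal to $s\,d\phi$ on an end $\{s\ge1/8\}$. For $k=0$, take the plane with $s=r^2/2$. The product $\Sigma_k\times\mathbb C$ is the completion of a Liouville domain. Its boundary $B_k$ is the open book with page $\Sigma_k$ and trivial monodromy. Off the binding, $B_k$ is $\Sigma_k\times S^1$ with contact form $d\theta+\lambda$. The contact vector field with Hamiltonian $h(s)$ is
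$$v=(h-sh')\,\partial_\theta+h'\,\partial_\phi .$$

For $k=0$, take $h=1-s$. Then $v=\partial_\theta-\partial_\phi$ generates a free circle action on $B_0=S^3$. The dividing set on the quotient sphere is the circle $s=1$. Choose $e$ to be minus the Euler number of this action.

For $k=1$, take $h$ concave, equal to $1-s$ for $s\ge1/2$, and constant for $s\le1/4$ and on the rest of $\Sigma_1$. Since $(h-sh')'=-sh''\ge0$, we have $0<d\theta(v)\le1$. Thus $(B_1,v)$ is obtained from $(B_0,v)$ by replacing $\{s\le1/2\}=(\text{disc})\times S^1$ with $(\text{one-holed torus})\times S^1$, on which $h>0$.

**The attachment.** Near a Legendrian orbit of a free contact circle action, there are equivariant coordinates in which the contact structure is $\ker(u\,dz+dp)$. Choose one such orbit in $U_-$ and one in $B_k$. Along them, join $[0,1]\times U_-$ to the Liouville filling of $B_k$ by a round 1-handle, as in [Ad, Av]. Its model is
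$$\big(S^1_z\times\mathbb R^3_{u,p,q},\ \ u\,dz+2p\,dq+q\,dp\big).$$
The Liouville field is $u\partial_u+2p\partial_p-q\partial_q$, and the feet $q=\pm1$ carry the forms $u\,dz\pm dp$. So Weinstein's handle attachment applies, invariantly in $z$, and gives an exact cobordism $W_k$.

The vector fields extend over the new boundary as $\partial_z$. On orbit spaces, the attachment is a connected sum at points of the dividing sets. These are joined by the two arcs $\{u=0\}$ in the connecting tube.

**The top.** For $k=0$, the top is a circle bundle over $D\#S^2\cong D$, with relative Euler number zero and one dividing arc. By (C1) and Gray's theorem it is $U$, relative to the boundary.

Choose its section to agree with $z=0$ near the boundary and with $\theta=0$ over the disc $\{s\le1/2\}$. For $k=1$, replace this disc by the one-holed torus at $\theta=0$. The result is the required cross-section $S$ of the top $U_1$. The return time is at least $2\pi$ because $d\theta(v)\le1$. ∎

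For an oriented framed knot $L\subset X$, write $X_-$, $X_0=X$ and $X_1$ for the results of inserting these pieces along $L$. The smooth manifolds and cobordisms make sense without a contact structure on $X$. Since $U_1$ is a mapping torus of $S$, inserting it along a section of a surface bundle raises the genus of the fibre by one.

## 5. Raising the genus

By Proposition 2 and transitivity, it suffices to prove the Theorem for one pair of closures of genera $g$ and $g+1$, for each $g$ that occurs.

### Step 1. Two closures

Choose an arc configuration with all arcs on one side of $c$. The other side of the negative region is then a closed dividing curve $c'\subset F$. Let $d$ be a curve crossing $c$ once and missing the arcs, and let $P\subset F$ be a punctured torus neighbourhood of $c\cup d$ containing $c'$. Write $P$ as the torus with coordinates $x,y\in\mathbb R/2\pi\mathbb Z$, minus a small disc near $y=\pi$, so that
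$$c'=\{x=0\},\qquad d=\{y=\pi/2\}.$$

Form a genus $g$ contact closure $Y$ whose monodromy on $P$ is
$$(x,y)\mapsto(x,\ y+2\pi\kappa(x)),$$
where $\kappa$ is a bump function with small support, equal to $1$ near $0$. This map preserves the dividing set. It extends to a gluing map because the dividing arcs outside $P$ are boundary-parallel. Let $z$ be the vertical coordinate, with $R$ at $z=0$ and $F\times I$ at $\pi/2\le z\le3\pi/2$. Put $\eta=d\times\{0\}$.

The monodromy is the identity near $c'$, so we may take the contact structure there to be $\ker(dy-x\,dz)$. This gives a standard neighbourhood of the vertical Legendrian circle $L=\{x=y=0\}$.

**The manifold $Y_1$ is a marked contact closure of genus $g+1$.** To see this, flow out the cross-section of Lemma 3(2). The part between times $\pi/2$ and $3\pi/2$ completes $(F\setminus D)\times I$ to the invariant structure for the same arc configuration on $F\#T^2$. The remaining part lies between two graphs in the invariant $S\times\mathbb R$, so it is equivalent to an invariant product.

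Now trivialize the mapping torus of $P$ by replacing $y$ with $y+\kappa(x)z$. In these coordinates $Y$ contains $P\times S^1$, and
$$L=\{x=0,\ y=z\}.$$
Its contact framing is the framing given by the torus $\{x=0\}$.

### Step 2. The model

Give $T^3$ the contact form $\alpha=\cos x\,dz+\sin x\,dy$. Put $R=\{z=0\}$ and $\eta=\{y=\pi/2,\ z=0\}$. For $0<x<\pi$,
$$\alpha/\sin x=\cot x\,dz+dy=(1+\cot x)\,dz+d(y-z).$$
These expressions give standard neighbourhoods of the Legendrian circles
$$L'=\{x=\pi/2,\ y=\pi\},\qquad L=\{x=3\pi/4,\ y=z\}.$$
Both are framed by tori $\{x=\text{const}\}$.

Let $G$ be obtained by inserting $U_1$ along $L'$, and form $G_-$, $G_0=G$ and $G_1$ along $L$. Then $G_0$ and $G_1$ fibre over the $z$-circle, with fibres $R$ of genus two and three. Moreover, $G_1$ is the splice of the genus two bundles $G$ and $(T^3)_1$.

**Lemma 4.** *Some linear functional takes $\psi(G_-)$ to a unit. For $k=0,1$, the class $\psi(G_k)$ generates $H(G_k|R)\cong\mathcal R$.*

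*Proof.* Let $Q$ be obtained from $T^3$ by inserting $U_-$ along both $L$ and $L'$. The function $x$ makes $Q$ a torus bundle. Its monodromy is a product of Dehn twists about two curves meeting once, so it has no eigenvalue $1$. Hence $\eta$ spans $H_1(Q;\mathbb R)$.

We fill $Q$ by the argument of Giroux and Ding–Geiges [DG]. Its contact form still satisfies $dx\wedge d\alpha=0$, because $u$ is a function of $x$ and $du\wedge d\Theta=0$. So the forms $\alpha+K\,dx$, for $K\in\mathbb R$, are all contact and define isotopic structures.

Every element of $SL_2(\mathbb Z)$ is a product of positive Dehn twists. Thus $Q$ bounds a Lefschetz fibration over the disc, which has a symplectic form $\omega$ positive on the fibres [GS, §10.2]. For large $K$, the form $\pm\omega$ is positive on $\ker(\alpha\pm K\,dx)$. After choosing the sign and rescaling, its class on $Q$ is dual to $\eta$. By (F2), a functional takes $\psi(Q)$ to a unit.

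Lemma 3 and (F1) give maps with
$$\psi(G_k)\longmapsto\psi(G_-)\longmapsto\psi(Q)$$
up to units. So each of these classes is taken to a unit by a functional.

Finally, $\langle c_1,[R]\rangle=\chi(R)=0$ in $T^3$, and each insertion of $U_1$ lowers both sides by two. Hence $\psi(G_k)$ lies in $H(G_k|R)\cong\mathcal R$, and it must be a generator. ∎

### Step 3. A surface that misses $L$

Splice $Y$ and $G$ along the tori $\{x=\text{const}\}$ that contain $L$, using the identity in $(y,z)$. The framed knot $L$ lies on a splicing torus and can be pushed to either side. Thus, smoothly,
$$(Y*G)_k=Y_k*G=Y*G_k,\qquad k\in\{-,0,1\}.\tag{1}$$

The surface $R$ does not survive the insertion of $U_-$, so we need another surface in order to apply (F4). Choose a degree one map $w:S^1\to S^1$ without fixed points, equal to $0$ outside $|y|<1$. In each of $X=Y,\ G,\ Y*G$, modify $R$ over $|y|<1$ to the graph $z=w(y)$, and call the result $R'$. It has the same genus as $R$, contains $\eta$, and meets each splicing torus in one circle. It misses $L$, so it survives in every $X_k$ when the neighbourhood of $L$ is thin.

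The torus $T=\{y=0\}$ meets $L$ once and, suitably oriented, satisfies
$$[R]=[R']+[T],\qquad \chi(R)=\chi(R')+\chi(T).$$
Both equations persist in $X_1$, where $R$ and $T$ each have a meridian disc replaced by a copy of $S$. The adjunction inequality (F3), applied to $R'$ and $T$, therefore gives
$$H(X_k|R)\subset H(X_k|R'),\qquad k=0,1.$$

From now on we work in the groups $H(\,\cdot\,|R')$. The excision maps on these groups restrict to those in (N3), since they are induced by the same cobordisms. The cobordisms $W_k$ are products near $R'$, so they induce maps
$$f_k:H(X_k|R')\to H(X_-|R').$$
They are also products near the splicing tori. By the composition law, $f_k$ commutes with $E$, up to sign on homogeneous elements, for either description in (1).

### Step 4. The comparison

For $k=0,1$, put
$$a_k=\Psi_{Y,Y_k}^{-1}\,\psi(Y_k)\in H(Y|R).$$
We must show that $a_0\doteq a_1$.

Compute the canonical image of $a_k$ in the group of $(Y*G)_k$, using the two descriptions in (1). By transitivity, (N3) and Lemma 4,
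$$E\big(\psi(Y_k)\otimes\psi(G)\big)\doteq E\big(a_k\otimes\psi(G_k)\big).$$
Apply $f_k$. It passes to the first factor on the left and to the second factor on the right. By (F1),
$$E\big(\psi(Y_-)\otimes\psi(G)\big)\doteq E\big(a_k\otimes\psi(G_-)\big).$$
The left side does not depend on $k$. The map $a\mapsto E(a\otimes\psi(G_-))$ is injective, by (F4) and the functional in Lemma 4. Hence $a_0\doteq a_1$, that is,
$$\Psi_{Y,Y_1}\,\psi(Y)\doteq\psi(Y_1).$$
This proves the Theorem. ∎

## References

- **[Ad]** J. Adachi, *Contact round surgery and symplectic round handlebodies*, Internat. J. Math. 25 (2014).
- **[Av]** R. Avdek, *Liouville hypersurfaces and connect sum cobordisms*, arXiv:1204.3145.
- **[BS15]** J. A. Baldwin and S. Sivek, *Naturality in sutured monopole and instanton homology*, J. Differential Geom. 100 (2015); arXiv:1305.4156.
- **[BS16]** J. A. Baldwin and S. Sivek, *A contact invariant in sutured monopole homology*, Forum Math. Sigma 4 (2016); arXiv:1403.1930.
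- **[DG]** F. Ding and H. Geiges, *Symplectic fillability of tight contact structures on torus bundles*, Algebr. Geom. Topol. 1 (2001).
- **[Et]** J. Etnyre, *Lectures on open book decompositions and contact structures*, Clay Math. Proc. 5 (2006).
- **[Gi]** E. Giroux, *Convexité en topologie de contact*, Comment. Math. Helv. 66 (1991).
- **[GS]** R. Gompf and A. Stipsicz, *4-Manifolds and Kirby Calculus*, Amer. Math. Soc., 1999.
- **[Ho]** K. Honda, *On the classification of tight contact structures I*, Geom. Topol. 4 (2000).
- **[HT]** M. Hutchings and C. H. Taubes, *Proof of the Arnold chord conjecture in three dimensions, II*, Geom. Topol. 17 (2013).
- **[KM97]** P. Kronheimer and T. Mrowka, *Monopoles and contact structures*, Invent. Math. 130 (1997).
- **[KM10]** P. Kronheimer and T. Mrowka, *Knots, sutures, and excision*, J. Differential Geom. 84 (2010); arXiv:0807.4891.
- **[KMOS]** P. Kronheimer, T. Mrowka, P. Ozsváth and Z. Szabó, *Monopoles and lens space surgeries*, Ann. of Math. 165 (2007).
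- **[Li]** Z. Li, *Contact structures, excisions, and sutured monopole Floer homology*, arXiv:1811.11634.
- **[LVW]** S. Lisi, J. Van Horn-Morris and C. Wendl, *On symplectic fillings of spinal open book decompositions II*, arXiv:2010.16330.
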